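# Stochastic permanence of weakly reversible reaction networks at all scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiply the rates of a complex-balanced stochastic reaction network by arbitrary state-dependent factors in $[1/K,K]$. We prove that each stationary factorial moment stays within a fixed power of $2K$ of its product-Poisson value, and that each species stays at its Poisson order of magnitude with exponentially high probability. The bounds are uniform in the abundances, the reaction speeds and the conserved quantities. They give stochastic permanence, uniformly in the volume, for every weakly reversible network. They also give an averaging theorem, with any number of fast time scales, under a condition on the reaction graph.

## 1. Introduction

Ganguly and Kang [GK] derive the Othmer–Aldridge model of glycolysis from a multiscale Markov chain. A main difficulty is to show that each species stays at the order of magnitude assigned to it. General averaging theory [Ku, KK] takes tightness and ergodicity of the fast subsystem as hypotheses. These have been verified for individual networks and special families, as in [GK, LR]. We derive them from the reaction graph, with bounds that are uniform in time.

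The best previous general results are the following.

* Complex-balanced systems have product-Poisson stationary laws [ACK]. This holds at every scale, but requires exact relations among the rate constants unless the deficiency is zero.
* Deterministic weakly reversible systems are bounded, persistent and permanent [OA].
* Stochastic weakly reversible systems are positive recurrent, as conjectured in [AK]. This was proved by Cappelletti and Cuniberti [CC], who allow bounded state-dependent coefficients, and by Peng, Deng, Zou and Li [PDZL]. The latter also prove $x!\,\pi(x)\le e^{o(|x|\log|x|)}$.

The constants in [CC, PDZL] depend on the rate constants and the communicating class. They give no control as the volume or the separation of time scales grows, which is what model reduction requires.

### Notation and model

Write $|x|$ for the $\ell^1$ norm, $\|x\|$ for the maximum norm, and $x(S)=\sum_{i\in S}x_i$. Powers and factorials of vectors are products over coordinates. Put $x^{\underline y}=x!/(x-y)!$ if $x\ge y$, and $0$ otherwise. The symbol $X$ denotes the state under whichever law is being integrated.

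A network is a finite list of reactions $y_k\to y_k'$ in $\mathbb N^d$, with repetitions allowed. It is *weakly reversible* if each reaction lies on a directed cycle. Reachability $x\sim x'$ is then a *congruence*: an equivalence relation preserved by adding elements of $\mathbb N^d$.

Let $\varphi=(\varphi_k)$ be a positive circulation, meaning that inflow equals outflow at every complex. Let $c\in(0,\infty)^d$ and $K\ge1$. Reaction $k$ moves $x$ to $x-y_k+y_k'$ at rate
$$q_k(x)=\kappa_k(x)\,\varphi_k\,x^{\underline{y_k}}\,c^{-y_k},\qquad 1/K\le\kappa_k(x)\le K.\tag{1}$$
Every weakly reversible mass-action system has this form for some $K$. The case $\kappa\equiv1$ is complex balance.

For a class $\Gamma$ of $\sim$, let $m_\Gamma$ be the probability on $\Gamma$ proportional to $m(x)=c^x/x!$. Let $\hat x$ be any maximizer of $m$ on $\Gamma$.

### Results

**Theorem 1.** For every weakly reversible network there are exponents $p$ and $p_u$ $(u\in\mathbb N^d)$ such that the following holds for all $c,\varphi,K,\kappa,\Gamma$. The chain (1) on $\Gamma$ is non-explosive and positive recurrent, and its stationary law $\pi$ satisfies:

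(a) For every $u\in\mathbb N^d$,
$$(2K)^{-p_u}\,m_\Gamma(X^{\underline u})\le \pi(X^{\underline u})\le(2K)^{p_u}\,m_\Gamma(X^{\underline u}).$$

(b) With $C=(2K)^p$, for every set $S$ of species, every $\lambda\ge0$ and every $i$,
$$\pi\big(e^{\lambda X(S)}\big)\le\exp\big(Ce^\lambda(\hat x(S)+1)\big),\qquad \pi(X_i\le \hat x_i/C)\le Ce^{-\hat x_i/C}.$$

Even for fixed rates, (b) improves the tail bound of [PDZL] to the Poisson order $x!\,\pi(x)\le C_1^{|x|}$.

**Theorem 2.** Replace $\kappa_k(x)$ in (1) by arbitrary predictable processes with values in $[1/K,K]$, and let $X(0)=\hat x$. Then $X$ is non-explosive. For every $T>0$ the law
$$\eta_T=\frac1T\int_0^T\mathbb P(X(t)\in\cdot)\,dt$$
satisfies (b), with an exponent depending only on the network.

Any initial state $x^0$ can serve as $\hat x$, by taking $c=x^0+\mathbf 1$.

Now consider a scaling as in [KK]. The rate constants are $\kappa_kN^{\beta_k}$, and $X_i^N(0)+1\asymp N^{\alpha_i}$ with $\alpha_i\ge0$. Reaction $k$ has order $\rho_k=\beta_k+\alpha\cdot y_k$. The **cycle condition** is:

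> Every reaction $k$ lies on a directed cycle whose reactions all have order at least $\rho_k$.

**Corollary 3.** Under the cycle condition there is $C$, independent of $N\ge1$ and $T$, such that the stationary law and every $\eta_T$ satisfy
$$\mathbb P(X_i\ge t)\le(CN^{\alpha_i}/t)^t\quad(t>0),\qquad \mathbb P(X_i\le N^{\alpha_i}/C)\le Ce^{-N^{\alpha_i}/C}.$$
In the classical scaling $\alpha_i=\rho_k=1$, this applies to every weakly reversible network. The stationary laws of $X^N/N$ are then tight. Every limit point is an invariant measure of the mass-action ODE, with compact support in the open orthant.

In particular, if a positive compatibility class has a globally attracting equilibrium, the large-volume and long-time limits commute.

For general scalings, weak reversibility alone is not enough. Take $A\to2A$ and $A\to0$ with constants $2$ and $1$, their reverses with constants $1/N$, and $\alpha=0$. The stationary count has order $N$.

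The averaging theorem, Theorem 11, is stated in Section 6.

### Method

We tilt $\pi$ exponentially until it concentrates at one scale (Section 2). Stationarity then forces the orders of magnitude of all fluxes to balance, whatever the speeds (Section 3). This allows the tilt to be removed (Section 4).

The search over subsets in Section 2 adapts the layered affine construction of [OA]. Bottleneck paths, for a fixed weight vector, also appear in [CC, PDZL]. No theorem from these papers is used. The exponents come from a compactness argument and are not explicit.

We repeatedly use Dickson's lemma: every subset of $\mathbb N^d$ has finitely many minimal elements. It implies that a nondecreasing map from $\mathbb N^d$ to a totally ordered set has well-ordered range.

## 2. Localization by tilting

This section does not involve the network. Call $(\theta,\psi)\in\mathbb R^d\times\mathbb R^d$ **$(R,a)$-aligned** if every $w\in\mathbb Z^d$ with $|w|\le R$ satisfies one of
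$$\theta\cdot w=\psi\cdot w=0,\qquad \theta\cdot w\ge\psi\cdot w\ge a,\qquad \theta\cdot w\le\psi\cdot w\le-a.$$
We call $a>0$ the margin.

**Proposition 4.** For each integer $R\ge2$ there is $A=A(d,R)$ with the following property. Let $s_0\ge\log2$, let $c\in(0,\infty)^d$, and let $\pi$ be a finitely supported probability on $\mathbb N^d$. Then there are $s\in[Rs_0,As_0]$ and an $(R,Rs)$-aligned pair $(\theta,\psi)$ with $\|\psi\|\le s^2$, such that
$$\mu(x)=\frac{\pi(x)e^{\theta\cdot x}}{\pi(e^{\theta\cdot X})},\qquad \xi_i=c_ie^{\theta_i+\psi_i}$$
satisfy, for all $i$, $S$ and $\lambda\ge0$,
$$\xi_i\ge e^{-s},\qquad \mu(e^{X_i})\le\exp(e^s\xi_i),\qquad \mu(X_i\le e^{-s}\xi_i)\le2\exp(-e^{-s}\xi_i),\tag2$$
$$\mu\big(e^{\lambda X(S)}\big)\le\exp\big(e^{\lambda+As_0}\xi(S)\big).\tag3$$

We need two geometric lemmas.

**Lemma 5.** Given integers $R,L\ge2$, there is $G$ such that for all $\omega\in\mathbb R^d$ and $a_*>0$ there is an $(R,a)$-aligned pair with
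$$a_*\le a\le Ga_*,\qquad \|\psi\|\le Ga,\qquad \|\omega-\theta-\psi\|\le a/L.$$

*Proof.* The point $\omega$ lies in a closed chamber of the arrangement $\{w^\perp:w\in\mathbb Z^d,\ 0<|w|\le R\}$. By Carathéodory's theorem, $\omega=\sum_{j=1}^d\lambda_jg_j$ with $\lambda_j\ge0$, where the $g_j$ are integer vectors in that chamber and $\|g_j\|\le G_0(d,R)$.

For one of the values $a=a_*(2dG_0L)^i$, $0\le i\le d$, no $\lambda_j$ lies in $(a/(dG_0L),2a)$. Take
$$\psi=a\sum_{\lambda_j\ge2a}g_j,\qquad \theta=\sum_{\lambda_j\ge2a}(\lambda_j-a)g_j.$$
For $|w|\le R$ the integers $g_j\cdot w$ have a common weak sign, which gives alignment. The bounds are immediate. ∎

**Lemma 6.** Let $R,L\ge2$ be integers, let $S\neq\emptyset$, and let $(\theta,\psi)$ be $(2R^2,a)$-aligned. Put $\delta=a/(4RL)^2$. There are numbers $\sigma_1<\sigma_2<\cdots$ and pairs $(\theta^j,\psi^j)$, with $(\theta^0,\psi^0)=(\theta,\psi)$, such that for $j\ge1$:

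1. $\theta^j=\theta^{j-1}-\Delta_j\mathbf 1_S$ with $\delta\le\Delta_j\le a$, and $\|\psi^j-\psi\|\le R\|\psi\|+a$;
2. $\theta^j+\psi^j=\theta+\psi-\tau_j\mathbf 1_S$ with $\sigma_j\le\tau_j\le\sigma_{j+1}$;
3. $(\theta^j,\psi^j)$ is $(R,a^j)$-aligned, with a margin $a^j\in[\delta,a]$;
4. $\delta\le\sigma_1\le a/L$ and $\delta\le\sigma_{j+1}-\sigma_j\le a^j/L$.

*Proof.* To a point $(p,q)$ in the plane associate the pair $(\theta-(p+q)\mathbf 1_S,\ \psi-p\mathbf 1_S)$. Mark the origin and the points
$$\frac{(\psi\cdot w,\ (\theta-\psi)\cdot w)}{w(S)},\qquad w\in\mathbb Z^d,\quad|w|\le R,\quad w(S)>0.$$
Put $r=a/R^2$. Apply alignment to $w$ and to $w'(S)w-w(S)w'$. This shows that distinct marked points have abscissae at least $r$ apart, and ordinates in the same weak order.

Take the nondecreasing staircase from the origin through all marked points with $p\ge0$ that moves vertically only midway between consecutive marked abscissae. End it with a vertical ray at distance $r$ beyond the last marked abscissa. Parametrize it by $\sigma=2p+q$.

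At a marked point the associated pair is $(R,r)$-aligned. If $h\le r$, then at a parameter at least $h$ from all marked parameters the pair is $(R,h/2)$-aligned.

Set $h=r/(4L)$ and $\varepsilon=h/(2L)=2\delta$. Let the $\sigma_j$ be the positive multiples of $\varepsilon$ at distance at least $h$ from all marked parameters.

If $[\sigma_j,\sigma_{j+1}]$ contains a marked parameter, its length is at most $4h$. Let $\tau_j$ be that parameter and take $a^j=r$. Otherwise its length is $\varepsilon$. Let $\tau_j$ be its midpoint and take $a^j=h/2$.

Let $(\theta^j,\psi^j)$ be the pair at $\tau_j$, with $\tau_0=0$. We have $\varepsilon\le\tau_j-\tau_{j-1}\le8h$, and $\Delta_j$ lies between half of this difference and the whole of it. All four assertions follow. ∎

*Proof of Proposition 4.* Define recursively
$$R_0=R,\quad R_k=2R_{k-1}^2,\quad L_k=4RD_1\cdots D_{k-1},\quad D_k=(4R_{k-1}L_k)^2,$$
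and put $D=D_1\cdots D_d$. Apply Lemma 5, with parameters $R_d,L_{d+1}$, to $\omega=t_0\mathbf 1-\log c$ and $a_*=A_0s_0$. Here $A_0=A_0(d,R)$ and then $t_0$ will be taken large. Call the resulting margin $a_0$.

We now modify the pair step by step. We keep track of the tilt of $\pi$ by the current $\theta$. We also keep a vector $\zeta$, which starts at $t_0\mathbf 1$ and receives the same increments as $\theta+\psi$.

**Tests and descents.** If $\mu'$ is the current tilted law, the test $(S,\Delta,b)$ *passes* when $b>1$ and $\mu'(e^{\Delta(b-X(S))})\ge1$. In that case, lowering $\theta$ by $\Delta\mathbf 1_S$ gives a law $\mu''$ with
$$\mu''(x)\le e^{\Delta(b-x(S))}\mu'(x).\tag4$$

Suppose $\zeta=t$ on a set $S$ of size $k$. To *descend along $S$*, apply Lemma 6 with parameters $R_{k-1},L_k$. Perform the tests $(S,\Delta_j,e^{t-\sigma_j})$ in order, moving to the $j$th pair when test $j$ passes. Stop at the first failure, which must occur because the thresholds tend to $0$. The descent is *nontrivial* if some test passes.

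First descend along $S_1=\{1,\dots,d\}$. Take $t_0$ so large that the first threshold exceeds $1+|x|$ on the support of $\pi$. This descent is then nontrivial.

After a nontrivial descent along $S_\nu$, try its nonempty proper subsets in order of decreasing size. Let $S_{\nu+1}$ be the first that gives a nontrivial descent. If there is none, stop, and set $\ell=\nu$ and $S_{\ell+1}=\emptyset$. The choice of the $R_k$ makes each use of Lemma 6 legitimate.

Let $a_\nu$ be the margin, and $t_\nu$ the value of $\zeta$ on $S_\nu$, after the descent along $S_\nu$. Take the final pair and put $s=a_\ell/R$. For $0\le\nu\le\ell$ and $k=|S_{\nu+1}|$ we have $a_\ell\ge a_\nu/(D_1\cdots D_k)$. Hence $a_\nu/L_{k+1}\le s/4$.

**Two tests for each species.** Let $i\in S_\nu\setminus S_{\nu+1}$ and $k=|S_{\nu+1}|$. Then $|\log\xi_i-t_\nu|\le a_0/L_{d+1}\le s/4$. Moreover:

(i) The last passed test along $S_\nu$ has $\log b\le t_\nu+s/4$.

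(ii) The set $S_{\nu+1}\cup\{i\}$ failed a test with $\log b\ge t_\nu-a_\nu/L_{k+1}\ge t_\nu-s/4$. Indeed, either this set is $S_\nu$ and the test ended its descent, or it was tried as a proper subset and failed at once. The next test to pass, if any, is the first along $S_{\nu+1}$, and its threshold satisfies $\log b'\le t_\nu-a_\nu/D_k$.

After a passed test, or a failed test as in (ii), the next passed threshold is smaller by a factor of at least $e^{a_0/(2D)}$. All the $\Delta$ lie in $[a_0/D,a_0]$, and $\|\psi\|\le G'a_0$ throughout, with $G'=G'(d,R)$.

Choose $A_0$ so large that this factor exceeds $100a_0$, every $\Delta$ is at least $1$, $s\ge\max(Rs_0,4)$, and $\|\psi\|\le s^2$. For either kind of test, with threshold $b$, the sum of $\Delta'b'$ over later passed tests is then at most $b/50$. By (4), the final law $\mu$ is at most $e^{b/50}$ times the law just after that test.

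**Proof of (2).** For a passed test, (4) and Jensen's inequality give $\mu''(e^{X(S)})\le e^b$. Thus $\mu(e^{X(S)})\le e^{2b}$. Together with (i) and $b>1$, this proves the first two bounds in (2).

For the failed test in (ii), if $b>1$, Markov's inequality gives
$$\mu\big(X_i+X(S_{\nu+1})\le b/2\big)\le e^{-b/4}.$$
If $S_{\nu+1}\neq\emptyset$, also $\mu(X(S_{\nu+1})\ge b/4)\le e^{2b'-b/4}\le e^{-b/5}$. Therefore $\mu(X_i\le b/4)\le2e^{-b/5}$. This inequality is trivial when $b\le1$. Since $b\ge e^{-s/2}\xi_i\ge5e^{-s}\xi_i$, the last bound in (2) follows.

**Proof of (3).** Let $S\ne\emptyset$, and take the largest $\nu$ with $S\subseteq S_\nu$. Then $e^{t_\nu}\le e^s\xi(S)$. Number the tests passed up to the end of the $\nu$th descent by $1,\dots,r$, and put $\lambda_j=\Delta_j+\dots+\Delta_r$. Iterating (4), and comparing the increments of $\zeta$ and $\theta$, gives
$$\mu\big(e^{\lambda_jX(S)}\big)\le e^{2a_0b_j},\qquad \log b_j\le t_\nu+\lambda_j+2G'a_0.$$
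If $\lambda\le\lambda_1$, choose $j$ with $\lambda\le\lambda_j\le\lambda+a_0$. If $\lambda>\lambda_1$, use $X(S)\le b_1$ to obtain $\mu(e^{\lambda X(S)})\le\exp((\lambda-\lambda_1+2a_0)b_1)$. In both cases (3) holds for a suitable $A(d,R)$. ∎

## 3. Balance of orders of magnitude

Call a network *conservative* if $|y_k|=|y_k'|$ for all $k$. Its classes are finite. This section and the next prove the following.

**Proposition 7.** For a conservative weakly reversible network, Theorem 1(b) holds. Moreover, if $u\sim u'$, there is $p'$, depending only on the network, $u$ and $u'$, such that
$$\pi(X^{\underline u})c^{-u}\le(2K)^{p'}\pi(X^{\underline{u'}})c^{-u'}.\tag5$$

### Setup

Suppose one of these assertions fails. For each $n\ge2$, choose data for which it fails with exponent $nA(d,n)$. Apply Proposition 4 with $R=n$ and $s_0=\log 2K$. We suppress the index $n$.

Fix a nonprincipal ultrafilter, and read all statements about sequences as holding for almost all $n$. Any choice among finitely many alternatives may then be taken constant. We will prove the assertion with $e^{O(s)+As_0}$ in place of the power of $2K$. Since $s\le As_0$, this is a contradiction.

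Let $\mathbb G$ be the totally ordered group of real sequences modulo those that are $O(s)$. For a positive sequence $f$, let $\langle f\rangle\in\mathbb G$ be the class of $\log f$, and put $\langle0\rangle=-\infty$. We call $\langle f\rangle$ the order of $f$. The order of a sum with a fixed number of terms is the largest of their orders. Also $\langle K\rangle=0$.

Put $\omega=\theta+\psi$. For fixed $w\in\mathbb Z^d$, alignment shows that $\theta\cdot w$, $\psi\cdot w$ and $\omega\cdot w$ have the same sign in $\mathbb G$, and that the real numbers have this sign too. Let $\mathcal L\subseteq\mathbb Z^d$ be their common kernel. It is finitely generated, so the real vector $\theta$ annihilates $\mathcal L$.

Let $I=\{i:\xi_i\ge e^{2s}\}$, let $J$ be its complement, and set $M=\mathbb Z^I\times\mathbb N^J$. For $x\in M$, define elements of $\mathbb G$ by
$$v(x)=v(x_J)=-\big\langle\mu(X_J\ge x_J)+e^{-s^3}\big\rangle,\qquad P(x)=\psi\cdot x-v(x).$$
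The function $v$ is nondecreasing and $v(0)=0$.

Let $H\subset\mathbb G$ consist of the classes of $O(s^2)$ sequences. It contains every $\psi\cdot w$. Call $x$ *visible* if $v(x)\in H$. Then $P(x)\in H$ for visible $x$, while $P(x)$ is below all of $H$ otherwise.

Put $B(b)=\{b'\in\mathbb N^J:b'\ge b,\ v(b')=v(b)\}$. For fixed $y\in\mathbb N^d$ and $b\in\mathbb N^J$, we claim
$$\big\langle\mu(X^{\underline y}\xi^{-y};\,X_J\ge b)\big\rangle\le-v(b),\tag6$$
$$\big\langle\mu(X^{\underline y}\xi^{-y};\,X_J\in B(b))\big\rangle=-v(b)\quad\text{if $b\ge y_J$ and $v(b)\in H$.}\tag7$$

To see this, let $\mathcal G$ be the event that $X_i\le e^{3s}\xi_i$ for all $i$ and $X_i>e^{-s}\xi_i$ for $i\in I$. By (2), $\mu(\mathcal G^c)\le3d\exp(-e^s)$, and each fixed moment of $X_i/\xi_i$ is at most $e^{O(s)}$. By Cauchy–Schwarz, $\mathcal G^c$ contributes at most $e^{-s^3}$ to either expectation. On $\mathcal G\cap\{X_J\ge y_J\}$ we have $|\log(X^{\underline y}\xi^{-y})|=O(s)$. This gives (6).

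The set $\{b'\ge b:v(b')>v(b)\}$ has finitely many minimal elements, so its probability has order below $-v(b)$. This gives (7).

### A weighted graph

Form a graph on $M$ with an edge $e=(z,k)$ from $e^-=z+y_k$ to $e^+=z+y_k'$ for each $z\in M$ and each reaction $k$. Connectivity always ignores direction. Give $e$ the weight
$$W(e)=\langle\varphi_k\rangle-\omega\cdot z\in\mathbb G.$$
A circulation is a sum of at most as many cycle flows as there are reactions. Hence each edge $e$ lies on a directed cycle of edges of weight at least $W(e)$.

A *basin* is a connected component of a subgraph $\{e:W(e)>W_0\}$, for some $W_0\in\mathbb G$, on which $P$ is constant. A single vertex is allowed.

The next proof is modelled on the termination argument for signature Gröbner bases [GVW].

**Lemma 8.** There is a finitely generated monoid $\mathcal K\subseteq\{w\in\mathbb Z^d:\psi\cdot w\ge0\text{ in }\mathbb G\}$ such that every basin is contained in $\beta+\mathcal K+\mathcal L$ for one of its vertices $\beta$.

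*Proof.* Work modulo translations by $\mathcal L\cap\mathbb Z^I$. Order vertices lexicographically by $(\omega\cdot x,x_J)$, and edges by $(-W,z_J,k)$. These are total orders compatible with translation.

On a basin, $\psi\cdot x=P+v(x)$ has well-ordered range, and $\psi$ and $\omega$ order $\mathbb Z^d$ alike. So both the vertices and the edges of a basin are well-ordered.

Let $x$ be a vertex of a basin other than its least vertex. Let $e(x)$ be the least edge such that $x$ is joined to a smaller vertex by edges $\le e(x)$. This edge lies in the basin and does not depend on the choice of basin. Choose such a simple path $\gamma(x)$, ending at $x'<x$. It uses $e(x)$ exactly once.

Suppose two such vertices satisfy $\tilde x=x+u$ and $e(\tilde x)=e(x)+u'$, with $u,u'\in M$. We claim that $u\le u'$ in the total order.

If $u'<u$, both ends of $\gamma(x)+u'$ are smaller than $\tilde x$. Each endpoint of $e(\tilde x)$ is then joined to a vertex smaller than $\tilde x$ by edges smaller than $e(\tilde x)$. But $\gamma(\tilde x)$ joins $\tilde x$ to one of those endpoints by such edges. This contradicts the definition of $e(\tilde x)$.

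It follows that $\gamma(x)+u$ uses only edges $\le e(\tilde x)$. It stays in the basin of $\tilde x$ and ends at the smaller vertex $\tilde x-(x-x')$.

Apply Dickson's lemma to the $J$-coordinates of $(x,e(x))$, separately for each reaction. Finitely many $x$ serve for all $\tilde x$. Let $\mathcal K$ be generated by their vectors $x-x'$. By well-ordering, repeated subtraction of generators ends at the least vertex of the basin. ∎

**Lemma 9.** $P$ is constant on every component of the whole graph that contains a visible vertex.

*Proof.* Call $e$ *falling* if $e^-$ is visible and $P(e^-)>P(e^+)$. We use the following observation.

(∗) Suppose $P$ differs at the endpoints of $e$, and its larger value $h$ lies in $H$. Then there is a falling edge $e'$ with $W(e')\ge W(e)$ and $P(e'^-)\ge h$.

Indeed, on the directed cycle through $e$, take an edge leaving the set where $P$ is maximal. In particular, if the lemma fails, falling edges exist. Assume that they do.

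**Step 1: extremal falling edges.** For $e=(z,k)$ put
$$\Phi(e)=W(e)+P(e^-)=\langle\varphi_k\rangle+\psi\cdot y_k-\theta\cdot z-v(e^-).$$
Write $e'\succ e$ if, for some $w\in\mathbb Z^d$,
$$\Phi(e')-\theta\cdot w\ge\Phi(e),\qquad P(e'^-)+\psi\cdot w\ge P(e^-),$$
with at least one inequality strict. This relation is transitive. It is irreflexive because $\theta\cdot w$ and $\psi\cdot w$ have the same sign.

For two edges $e=(z,k)$ and $e'=(z',k)$ of one reaction, the choice $w=z-z'$ makes both left sides exceed the right sides by $v(e^-)-v(e'^-)$.

For each reaction with falling edges, consider those that minimize $v(e^-)$. They are interchangeable under $\succ$, and they weakly dominate the other falling edges of that reaction. Choose a reaction $k_*$ whose minimizers are $\succ$-maximal. Let $\mathcal E$ be the set of these minimizers, and $v_*$ their value of $v(e^-)$. For $e\in\mathcal E$ and any falling $e'$,
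$$P(e'^-)\ge P(e^-)\ \Longrightarrow\ \Phi(e')\le\Phi(e),\quad\text{strictly if }P(e'^-)>P(e^-).\tag8$$

**Step 2: clusters.** For $e\in\mathcal E$, consider the edges of weight at least $W(e)$ whose endpoints both have $P=P(e^-)$. Let $C(e)$ be the component of $e^-$ in this subgraph.

Every edge $e'$ entering $C(e)$ from outside satisfies
$$\Phi(e')<\Phi(e).\tag9$$
There are three cases. If $P(e'^-)=P(e^-)$, then $W(e')<W(e)$. If $P(e'^-)>P(e^-)$, apply (8). If $P(e'^-)<P(e^-)$, then (∗) and (8) give $\Phi(e')<W(e')+P(e^-)\le\Phi(e)$.

Also by (∗) and (8), an edge of weight greater than $W(e)$ that touches $C(e)$ has the same value of $P$ at both endpoints. Thus $C(e)$ is a union of basins with $W_0=W(e)$. Each of them contains an endpoint of an edge of weight exactly $W(e)$.

Write $e=(z_e,k_*)$. If $C(e)$ and $C(\tilde e)$ meet, their values of $P$ agree, so $z_e-z_{\tilde e}\in\mathcal L$. Then $W(e)=W(\tilde e)$ and the clusters coincide. Distinct clusters are therefore disjoint, and the real number $\theta\cdot z_e$ depends only on the cluster.

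**Step 3: shape of the clusters.** We claim that there is a finite set $F\subset\mathbb Z^d$ with
$$C(e)\subseteq z_e+F+\mathcal K+\mathcal L\qquad\text{for all }e\in\mathcal E.\tag{10}$$

For each $k$, the equation $W(z,k)=W(e)$ determines $z-z_e$ modulo $\mathcal L$. So the base vertices $\beta$ given by Lemma 8 for the basins in $C(e)$ satisfy $\beta-z_e\in F_0-\mathcal K+\mathcal L$, for a fixed finite set $F_0$. By Dickson's lemma, the values $\psi\cdot(\beta-z_e)$, over all $e$ and $\beta$, contain no infinite strictly increasing sequence.

They contain no infinite strictly decreasing sequence either, because
$$\psi\cdot(\beta-z_e)=v(\beta)-v_*+\psi\cdot y_{k_*}.$$
Hence $\beta-z_e$ takes finitely many values modulo $\mathcal L$. This proves (10).

**Step 4: stationarity.** The stationary flux out of each cluster equals the flux into it. Multiply this identity by $\exp(\theta\cdot z_e)/\pi(\exp(\theta\cdot X))$ and sum over the distinct clusters. An edge $(z,k)$ crossing the boundary of $C(e)$, with tail $x=z+y_k\in\Gamma$, contributes
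$$\kappa_k(x)\,\varphi_k\,\mu(x)\,x^{\underline{y_k}}\xi^{-y_k}\exp\big(\psi\cdot y_k-\theta\cdot(z-z_e)\big).\tag{11}$$
Put $\Lambda=\langle\varphi_{k_*}\rangle+\psi\cdot y_{k_*}-v_*$.

For the outflow, fix $e\in\mathcal E$. If $u\in M$ and $v(e^-+u)=v_*$, then $e+u$ is falling, by monotonicity of $v$. So it belongs to $\mathcal E$ and leaves its own cluster. By (7) and (11), the total outflow has order at least $\Lambda$.

For the inflow, let $(z,k)$ enter $C(e)$, and let $b$ be the $J$-part of its tail. By (10), $z-z_e$ is, modulo $\mathcal L$, an element of $F-y_k'$ plus a nonnegative integer combination of the generators of $\mathcal K$. Apply Dickson's lemma to $b$ together with these coefficients, separately for each $k$ and each element of $F$.

This gives finitely many entering edges, with data $(k_j,b_j,w_j)$, where $w_j$ is the value of $z-z_e$. For almost all $n$, every entering edge has an index $j$ with
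$$k=k_j,\qquad b\ge b_j,\qquad \theta\cdot(z-z_e)\ge\theta\cdot w_j\ \text{ as real numbers}.$$
By (6) and (11), the total inflow has order at most
$$\max_j\big(\langle\varphi_{k_j}\rangle+\psi\cdot y_{k_j}-v(b_j)-\theta\cdot w_j\big).$$
By (9), this is less than $\Lambda$. That contradicts stationarity. ∎

## 4. Removing the tilt

The next lemma adapts Graver's test sets [Gr]. Say that $w$ is *conformal* to $w'$ if $w_iw_i'\ge0$ and $|w_i|\le|w_i'|$ for all $i$.

**Lemma 10.** For each congruence $\approx$ on $\mathbb N^d$ there is a finite set of pairs $w\approx w'$ with these properties.

(i) If $x\approx x'$ and $x_i\ne x_i'$, some pair has $w\le x$, $w'\le x'$, $w_i\ne w_i'$, and $w'-w$ conformal to $x'-x$.

(ii) If $\vartheta\in\mathbb R^d$, $x\approx x'$ and $\vartheta\cdot x'<\vartheta\cdot x$, some pair has $w\le x$ and $\vartheta\cdot w'<\vartheta\cdot w$.

*Proof.* For each $i$, take the minimal elements of
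$$\{(x,x',(x'-x)^+,(x'-x)^-):x\approx x',\ x_i\ne x_i'\}.$$
This gives (i). For (ii), take a pair from (i). If $\vartheta\cdot w'\ge\vartheta\cdot w$, replace $x'$ by $x'-w'+w$ and induct on $|x'-x|$. ∎

*End of the proof of Proposition 7.* Put $Z=\pi(e^{\theta\cdot X})$ and $\Gamma_u=\{z\in\mathbb N^d:z+u\in\Gamma\}$.

**Minimality.** Fix a visible $u\in\mathbb N^d$. We claim that every $z\in\Gamma_u$ with $(z+u)_J\in B(u_J)$ minimizes $\theta\cdot z$ on $\Gamma_u$.

Otherwise, apply Lemma 10(ii) to the congruence defined by $z+u\sim z'+u$. It gives a pair from a fixed finite set with $w\le z$ and $\theta\cdot w'<\theta\cdot w$. Then $v(w+u)=v(u)\le v(w'+u)$. So $P(w+u)>P(w'+u)$, contrary to Lemma 9.

Now
$$\pi(X^{\underline u})c^{-u}=Ze^{\psi\cdot u}\,\mu\big(X^{\underline u}\xi^{-u}e^{-\theta\cdot(X-u)}\big).$$
If $\Gamma_u\neq\emptyset$, the claim, (6) and (7) give
$$\big\langle\pi(X^{\underline u})c^{-u}\big\rangle=\langle Z\rangle+P(u)-\min_{z\in\Gamma_u}\theta\cdot z\quad\text{in }\mathbb G.\tag{12}$$

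By the proof of (7), $\mu(X_J\in B(0))\ge3/4$. The claim for $u=0$ gives $1\ge\frac12Z\exp(-\min_\Gamma\theta\cdot x)$. Therefore
$$\pi\le2\mu.\tag{13}$$

Choose $x^*\in\Gamma\cap\mathcal G$ with $x^*_J\in B(0)$. Then $\log(x_i^*+1)=\log\xi_i+O(s)$ for all $i$.

**Moments.** Let $u\sim u'$, so that $\Gamma_u=\Gamma_{u'}$. If this set is empty, both moments vanish. Otherwise $x^*$ lies in the fixed set $\{x:x\sim x'\text{ for some }x'\ge u\}$, and dominates one of its finitely many minimal elements $w$.

Since $v(w)=0$, Lemma 9 shows that some $w'\ge u$ is visible. Hence $u$ is visible. By Lemma 9 again, $u'$ is visible and $P(u')=P(u)$. Now (12) gives (5) with constant $e^{O(s)}$.

**Location.** If $x_i^*\ne\hat x_i$, apply Lemma 10(i) to $x^*\sim\hat x$, and put $g=w'-w$. Since $v(w)=0$, Lemma 9 gives $\psi\cdot g=v(w')\ge0$. Hence $\omega\cdot g\ge0$, and so
$$\sum_jg_j\log\frac{x_j^*+1}{c_j}\ge-O(s).$$
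Also $\hat x-g\in\Gamma$, and $m(\hat x-g)\le m(\hat x)$ gives
$$\sum_jg_j\log\frac{\hat x_j+1}{c_j}\le O(1).$$
Subtracting,
$$\sum_jg_j\log\frac{\hat x_j+1}{x_j^*+1}\le O(s).$$
Every term is nonnegative by conformality, and $g_i\ne0$. Thus $\log(\hat x_i+1)=\log\xi_i+O(s)$ for every $i$.

Now (2), (3) and (13) give Theorem 1(b) with $C=e^{O(s)+As_0}$. This is the required contradiction. ∎

## 5. Proofs of Theorems 1 and 2 and Corollary 3

Proposition 7 is uniform in all speeds and abundances. We can therefore apply it to enlarged networks and pass to limits.

### Adding a switch

Let the network be conservative. Add species $E_0,E_1$ with $c$-values $1$, and reactions $E_0\rightleftharpoons E_1$ with both rate constants equal to $\gamma$. Replace each original reaction by two copies
$$y_k+E_j\to y_k'+E_j,\qquad j=0,1.$$
Copy $0$ has data $(\varphi,\kappa)$, and copy $1$ has data $(h\varphi,\kappa')$.

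The enlarged network is conservative and weakly reversible. It has the class $\Gamma\times\{E_0,E_1\}$, with maximizer $(\hat x,E_0)$. Each switch state has stationary probability $1/2$.

First take $h=1$ and $\kappa'\equiv1$, and let $\gamma\to0$. The conditional stationary laws given $E_0$ and $E_1$ converge to $\pi$ and $m_\Gamma$. Apply (5) in both directions to $u+E_0\sim u+E_1$. This proves Theorem 1(a) for conservative networks.

Next take
$$\kappa_k'(x)=2^{|x-\hat x|-|x-y_k-\hat x|}\in[2^{-|y_k|},2^{|y_k|}].$$
Copy $1$ then has stationary law $\varrho(x)\propto m(x)2^{-|x-\hat x|}$ on $\Gamma$. Indeed, the flux through $(z,k)$ is proportional to $\varphi_km(z)2^{-|z-\hat x|}$, which is a circulation for each $z$. Since $\hat x$ maximizes $m$, we have $\varrho(\hat x)\ge3^{-d}$.

Fix $\gamma$ and let $h\to\infty$. The conditional law given $E_1$ converges to $\varrho$. The conditional law given $E_0$ converges to the solution of $\eta(\gamma-Q)=\gamma\varrho$, where $Q$ is the generator of (1). Hence
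$$\eta=\gamma\int_0^\infty e^{-\gamma t}\varrho e^{tQ}\,dt\ \ge\ 3^{-d}\,\gamma\int_0^\infty e^{-\gamma t}\,\mathbb P_{\hat x}(X(t)\in\cdot)\,dt.\tag{14}$$
By Proposition 7, the discounted occupation law from $\hat x$ satisfies (b) uniformly in $\gamma$, after enlarging $p$.

### Removing conservativity

For a general network, let $D$ be the largest size of a complex. Add $D-|y|$ molecules of a new species to each complex $y$. Give this species $c$-value $n$, and consider the class of $(\hat x,n)$.

This class projects injectively into $\Gamma$, and its projections exhaust $\Gamma$ as $n\to\infty$. Since $j\mapsto n^j/j!$ is maximal at $j=n$, the point $(\hat x,n)$ is a maximizer. The extra Poisson factor, normalized at $j=n$, is at most $1$ and tends pointwise to $1$. So the reference moments converge to those of $m_\Gamma$. The extra factors in the rates also tend pointwise to $1$.

By (b), the projected stationary laws have uniformly bounded exponential moments. Any limit $\pi$ solves $\pi Q=0$ and satisfies (a) and (b). Its total jump rate is finite. Unless $\Gamma$ is a single point, the irreducible jump chain therefore has a finite invariant measure. So the process is non-explosive and positive recurrent, with stationary law $\pi$. This proves Theorem 1. ∎

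### Predictable coefficients

Stop the process of Theorem 2 at its exit time $\tau$ from a finite set $V$ with $\hat x\in V\subseteq\Gamma$. Put
$$\eta^V(x)=\gamma\,\mathbb E\int_0^\tau e^{-\gamma t}\mathbf 1_{\{X(t)=x\}}\,dt.$$
Define $\bar\kappa_k(x)$ by inserting $\kappa_k(t)$ in this integral and dividing by $\eta^V(x)$. Use the value $1$ when $\eta^V(x)=0$. Then $\bar\kappa_k\in[1/K,K]$.

Dynkin's formula gives $\eta^V(\gamma-\bar Q_V)=\gamma\delta_{\hat x}$, where $\bar Q_V$ is the generator with coefficients $\bar\kappa$, killed outside $V$. So $\eta^V$ is the discounted occupation measure of this killed Markov chain.

For large $n$, the conservative enlargement reproduces these rates on $V$ exactly, with coefficients in $[1/(2K),2K]$. By (14), $\eta^V$ satisfies (b) uniformly in $V$ and $\gamma$.

The expected number of jumps before $T\wedge\tau$ is thus bounded uniformly in $V$, which excludes explosion. Finally take $\gamma=1/T$. Then $\eta_T\le e\lim_{V\uparrow\Gamma}\eta^V$, and Theorem 2 follows. ∎

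### Proof of Corollary 3

For each reaction $k$, choose a simple cycle as in the cycle condition and give it flow $N^{\rho_k}$. The sum of these flows is a circulation with $\varphi_j\asymp N^{\rho_j}$ for every $j$.

With $c=X^N(0)+\mathbf 1$, the system has the form (1), with $K$ independent of $N$ and $\hat x=X^N(0)$. The tail bounds follow from (b) by optimizing over $\lambda$.

In the classical scaling, these bounds give tightness and the stated support. Let $F$ be the mass-action vector field. For smooth compactly supported $f$, stationarity passes to any limit point $\pi_\infty$ as $\int F\cdot\nabla f\,d\pi_\infty=0$. Since $F$ is smooth and $\pi_\infty$ has compact support, $\pi_\infty$ is invariant. ∎

## 6. Averaging with any number of fast time scales

Consider a mass-action network with abundant species of exponents $\alpha_i>0$, and low-copy species with counts $Y^N\in\mathbb N^d$. Let $Z^N_i$ be the count of abundant species $i$ divided by $N^{\alpha_i}$.

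Reaction $k$ is $(\nu_k,y_k)\to(\nu_k',y_k')$. It has rate constant $\kappa_kN^{\beta_k}$ and order $\rho_k=\beta_k+\alpha\cdot\nu_k$. The full network need not be weakly reversible. Assume:

* **(A1)** $\rho_k\le\alpha_i$ whenever reaction $k$ changes abundant species $i$.
* **(A2)** The projected reactions $y_k\to y_k'$ with $y_k\ne y_k'$ have $\rho_k>0$ and satisfy the cycle condition.

Let $Y^N(0)=y^0$, and let $Z^N(0)$ converge to a positive vector $z^0$. Let $\Gamma$ be the class of $y^0$ in the projected network, and let $r_1>\dots>r_\ell$ be the orders of its reactions.

Write $\sim_j$ for reachability by projected reactions of order at least $r_j$, and $\sim_0$ for equality. These are equivalence relations by (A2). For positive $z$, put
$$\mathcal A_j^zf(y)=\sum_{\rho_k=r_j}\kappa_kz^{\nu_k}y^{\underline{y_k}}\big(f(y-y_k+y_k')-f(y)\big).$$

**Theorem 11.** For each positive $z$ there is a unique probability $\pi_z$ on $\Gamma$ with finite moments such that
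$$\pi_z(\mathcal A_j^z\mathbf 1_\Xi)=0\quad\text{for every $j$ and every $\sim_{j-1}$-class }\Xi.\tag{15}$$
The vector field
$$F_i(z)=\sum_{\rho_k=\alpha_i}(\nu_{ki}'-\nu_{ki})\,\kappa_kz^{\nu_k}\,\pi_z(Y^{\underline{y_k}})$$
is continuous.

Let $U\ni z^0$ be open, with compact closure in the open orthant. The processes $Z^N$, stopped on leaving $U$, are tight. Every limit point solves $\dot z=F(z)$, $z(0)=z^0$, until it leaves $U$.

If the maximal solution in the open orthant is unique, then $Z^N$ converges to it in probability, uniformly on compact subintervals of its interval of existence.

Uniqueness for the ODE is a hypothesis in the last statement, since we do not prove that $F$ is always Lipschitz.

*Proof.* **Existence.** By Corollary 3, the stationary laws of $\sum_jN^{r_j}\mathcal A_j^z$ on $\Gamma$ have exponential moments bounded uniformly in $N$. Its proof shows that the bound is locally uniform in $z$.

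Apply stationarity to $\mathbf 1_\Xi$ and divide by $N^{r_j}$. Faster reactions preserve $\Xi$, and the contributions of slower ones vanish in the limit. So every limit point satisfies (15).

**Uniqueness.** We show by induction on $j$ that the restriction of a solution to a $\sim_j$-class is either zero or strictly positive, and is determined up to a scalar. This is trivial for $j=0$.

By (15), a $\sim_{j-1}$-subclass of mass zero receives no flux of order $r_j$. By induction, the union of the subclasses of positive mass is therefore closed under all reactions of order at least $r_j$. So it is empty or the whole $\sim_j$-class.

In the second case, the conditional laws on the subclasses are already determined. By (15), the subclass masses are stationary for the resulting irreducible chain, and have finite total jump rate. They are thus unique up to a scalar.

Taking $j=\ell$ proves uniqueness. Uniqueness and the exponential moment bounds give continuity of $F$.

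**Convergence.** We use the occupation measure method of [Ku]. Let $\tau_N$ be the exit time of $Z^N$ from $U$. After $\tau_N$, freeze $Z^N$ and run $Y^N$ with the coefficients for $z^0$. By Theorem 2, for all large $N$,
$$\mathbb E\int_0^Te^{|Y^N(t)|}\,dt\le CT.\tag{16}$$

By (A1) and (16), the martingale part of $Z_i^N$ has variance $O(N^{-\alpha_i})$. Its drift part has a derivative bounded in $L^2(\Omega\times[0,T])$. Thus $Z^N$, $\tau_N\wedge T$ and the occupation measures of $Y^N$ are jointly tight, and limits of $Z^N$ are continuous.

Let $(Z,\tau,\chi_t(dy)\,dt)$ be a limit point. By (16), integrals of polynomials in $Y^N$ converge.

Divide Dynkin's formula for $\mathbf 1_\Xi(Y^N)$ by $N^{r_j}$. The martingale term then has variance $O(N^{-r_j})$. In the limit, $\chi_t$ satisfies (15) with $z=Z(t)$ for almost every $t<\tau$. So $\chi_t=\pi_{Z(t)}$, and
$$Z(t)=z^0+\int_0^{t\wedge\tau}F(Z(t'))\,dt'.$$
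If $\tau<T$, then $Z(\tau)\notin U$. For the final assertion, choose $U$ to contain the unique solution on $[0,T]$. ∎

**Example: glycolysis.** In the network of [GK], the abundant species are $A_1,A_2,A_4$, with exponents $1,1,2$. The projected reactions of order $1$ are
$$0\rightleftharpoons A_3,\qquad E_1\rightleftharpoons E_1A_1,\qquad E_1^*\rightleftharpoons E_1^*A_1,\qquad E_2\rightleftharpoons E_2A_2.$$
Those of order $1/2$ are
$$E_1+A_3\rightleftharpoons E_1^*,\qquad E_1A_1+A_3\rightleftharpoons E_1^*A_1.$$
Conditions (A1) and (A2) hold by inspection.

Under $\pi_z$, the count of $A_3$ is Poisson with mean $a=\kappa_8z_{A_2}^2/(\kappa_{-8}z_{A_4})$. The enzyme molecules are independent of it and of each other. Each molecule of the first enzyme is activated with odds $\kappa_7a/\kappa_{-7}$, and each enzyme form is bound with its Michaelis–Menten probability.

The field $F$ is then the rational Othmer–Aldridge field. For deterministic initial data with $z^0$ positive, Theorem 11 therefore gives the averaging theorem of [GK] without any network-specific estimate.
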